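\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RM}{\mathbb{R}_\tau\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title{Stiefel--Whitney classes of spaces of real stable maps to a projective variety}
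\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute all the Stiefel--Whitney classes of the real parts of the space of genus zero stable maps, for every smooth projective real target and every number of marked points. The total class is a product of explicit factors, built from the boundary strata, and of a sum of multisecant classes. The multisecant classes can be eliminated for all uniruled surfaces, complete intersections and toric varieties, but not for the Grassmannian $G(2,5)$. We also obtain the first class in every genus. This extends Puignau's rule modulo four, proved for rational curves on convex surfaces, to any dimension and any genus.
\end{abstract}

\noindent{\small Keywords: real stable maps, characteristic classes, boundary strata.\\
AMS Classification: 14N35, 14P25, 14C17, 57R20.}

\section*{Introduction}

Fix a smooth connected complex projective variety $X$ of dimension $n\geq1$ with a real structure $c_X$, a class $d\in H_2(X,\Z)$ with ${c_X}_*d=-d$, and a permutation $\tau\in S_k$ with $\tau^2=id$. Conjugating a stable map and relabelling its marked points by $\tau$ defines a real structure on the stack $\M=\overline{\M}_{g,k}(X,d)$. We write $\RM$ for its real part. If $g=0$ and $X$ is convex, $\RM$ is an orbifold, and $w(\RM)$ denotes its total Stiefel--Whitney class. In general $w(\RM)$ denotes the total class of the virtual tangent bundle.

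Put $k_d=c_1(X)d-1$. For a convex surface and $k=k_d$, Welschinger \cite{W} showed that $w_1(\RM)$ differs from the pull-back of $w_1(\R_\tau X^k)$ by a class carried by the boundary. Puignau identified this class. Let $\mathcal K_{d',k'}$ be the divisor of maps whose source splits in two parts, one of class $d'$ with $k'$ marked points.

\begin{theo*}[Puignau \cite{P1}]
If $X$ is a convex surface, $g=0$ and $k=k_d$, then
\[w_1(\RM)=ev^*w_1(\R_\tau X^k)+\sum[\R_\tau\mathcal K_{d',k'}]^\vee,\]
where the sum is over $k'>k_{d'}$ with $k'-k_{d'}\equiv2$ or $3$ modulo $4$.
\end{theo*}

Puignau also treated $\PP^3$ with $2d$ real marked points \cite{P2}, and Ceyhan the case of a point \cite{Ce}. Following Solomon's sign computations \cite{So}, Georgieva \cite{Ge} evaluated $w_1$ on loops of real rational maps to a real symplectic manifold of any dimension, and Chen \cite{Ch} obtained a rule modulo four for symplectic fourfolds. In higher genus, Cr\'etois \cite{Cr} described the orientation bundle over maps with smooth source. Georgieva and Zinger \cite{GZ} dealt with the boundary when $X$ carries a real orientation. These works concern the first class. For the complex spaces, Grothendieck--Riemann--Roch gives Chern classes with rational coefficients (see for instance \cite{dJS,PRZ}), which cannot be reduced modulo two.

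We determine the whole class $w(\RM)$ in genus zero, with no condition on $X$, $d$, $k$ or $\tau$. Let $\pi:C\to\M$ be the universal curve, $\omega$ its dualizing sheaf, $u:C\to X$ the universal map and $\Sigma\subset C$ the locus of nodes. Let $\TT$ be the sum of the tangent lines at the marked points, and $L=u^*K_X^{-1}$. Two kinds of classes enter the formula; they are defined in Section~\ref{prelim}. The class $\br{S,\xi}=1+[\R S]^\vee+\cdots$ is a sum over the real boundary strata whose nodes lie in a part $S$ of $\Sigma$, weighted by a line bundle $\xi$. The class $\zeta_m(u^*T_X)$ lives on the Hilbert scheme $p_m:C^{[m]}\to\M$. It expresses that $m$ points of the curve, real or conjugate, lie on a cycle dual to $c_2(X)$. The statement is simplest when one marked point is real.

\begin{theo*}
Let $g=0$ and $\tau(1)=1$. Then
\[w(\RM)=w(\TT)\,\br{\Sigma,\cO}\,\frac{W(L)}{W(\omega^{-1})}\,\sum_{m\geq0}{p_m}_*\frac{\zeta_m(u^*T_X)}{w(L^{[m]})},\]
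where, for a line bundle $\cL$ of relative degree $e$,
\[W(\cL)=\prod_{s=0}^{e}\bigl(1+w_1(z_1^*\cL)+s\,w_1(z_1^*\omega)\bigr)\prod_{f\in\Z}\prod_{(i,j)\in\Delta_f}\br{\Theta_f,\cL x^iy^{-j}}.\]
Here $\Theta_f$ is the set of nodes at which the side not containing $z_1$ has $\cL$-degree $f$. The bundles $x$ and $y$ are the cotangent lines to this side and to the other one, and $\Delta_f$ is the triangle of $f(f+1)/2$ lattice points given in \eqref{triangle}.
\end{theo*}

Theorem~\ref{main} covers all $k\geq0$ and all $\tau$. For many targets, including the surfaces of \cite{P1}, the sum over $m$ can be replaced by further factors $W$ (Corollary~\ref{split}). Proposition~\ref{sharp} shows that this is impossible for convex varieties in general. In positive genus we reduce $w(\RM)$ to the direct images of three line bundles. We expand these only in degree one, and this gives the extension of Puignau's formula to every target and genus (Theorem~\ref{first}).

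Rather than transport orientations across the boundary, we prove identities in algebraic $K$-theory and convert them into cycles without dividing by any integer. The use of twists by components of the fibres follows de Jong and Starr \cite{dJS}, who applied it to divisor classes. In degree one, the separation of a bundle into its determinant and a $w_2$ term goes back to the use of $Pin$ structures in \cite{So,Cr}.

\tableofcontents

\section{Preliminaries}\label{prelim}

Varieties, stacks and bundles are defined over $\R$ unless otherwise stated. Dimension counts refer to complex points, and $\PP$ parametrizes quotients of rank one. Cohomology has coefficients in $\Z/2\Z$. For a virtual bundle $V$ on $B$, we write $w(V)$ for the total Stiefel--Whitney class of its real part on $\R B$. Direct images in $K$-theory are written $\pi_!$.

On smooth quasi-projective varieties, the Borel--Haefliger map $CH^i(B)/2\to H^i(\R B)$ respects products, pull-backs and proper direct images, and sends $c(V)$ to $w(V)$ \cite{BH,BW}.

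\subsection{Space of stable maps}

The real part $\RM$ is the stack of stable maps $(C,z_1,\dots,z_k,u)$ with an antiholomorphic involution of $C$ that is compatible with $c_X$ and sends $z_i$ to $z_{\tau(i)}$. Over the maps without automorphisms it agrees with the fixed locus in the coarse space, which is where the class of \cite{P1} is computed. The virtual tangent bundle is
\begin{equation}\label{tangent}
T=\pi_!(u^*T_X)-\pi_!\bigl(\Omega_\pi^\vee(-z_1-\dots-z_k)\bigr),
\end{equation}
where $\Omega_\pi^\vee$ is the derived dual. By definition $w(\RM)=w(T)$. When $\tau(i)=i$ we put $\psi_i=w_1(z_i^*\omega)$.

\subsection{Boundary}

Let $\pi:C\to B$ be a family of connected nodal curves over a smooth quasi-projective variety, with a relatively ample line bundle $\cH$. We call it \emph{regular} if, at each point of $B$, the smoothing parameters $t_1,t_2,\dots$ of the nodes are part of a system of local coordinates. Then $C$ and the locus of nodes $\Sigma$ are smooth. The map $\iota:\Sigma\to B$ is finite and unramified, with local branches $\{t_i=0\}$.

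Let $S\subset\Sigma$ be open and closed, and let $\xi$ be a line bundle on $S$. The sets of $m$ distinct points of $S$ lying in one fibre form a smooth variety $S^{(m)}$, with a finite map $\iota_m:S^{(m)}\to B$ of codimension $m$. Its real points are the sets invariant under conjugation. The sum of the fibres of $\xi$ at the $m$ nodes is a bundle $\xi^{(m)}$ of rank $m$.

\begin{defi}
We put $\br{S,\xi}=\sum_{m\geq0}{\iota_m}_*\,w(\xi^{(m)})^{-1}\in H^*(\R B)$. Its part of degree one is denoted by $[\R S]^\vee$.
\end{defi}

\subsection{Hilbert schemes}

Let $p_m:C^{[m]}\to B$ be the relative Hilbert scheme of $m$ points of a regular family. It is smooth \cite[Cor.~3.4]{R2}. In each fibre the reduced subschemes avoiding the nodes are dense \cite[Cor.~4]{R1}. Hence $C^{[m]}$ has dimension $\dim B+m$, and the reduced subschemes of smooth fibres are dense in it. A bundle $E$ of rank $n$ on $C$ gives a bundle $E^{[m]}$ with fibre $H^0(D,E)$ at $D$.

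\begin{defi}
In the total space of $(E^{[m]})^{\oplus(n-1)}$, consider the points $(D,s_1,\dots,s_{n-1})$ such that $D$ is a reduced subscheme of a smooth fibre and the $s_i$ are linearly dependent at each point of $D$. Their closure $\cZ_m$ has codimension $2m$. We write $\zeta_m(E)\in H^{2m}(\R C^{[m]})$ for its class.
\end{defi}

Thus $\zeta_0=1$ and $\zeta_1(E)=w_2(E)$. If $n=1$, then $\zeta_m=0$ for $m\geq1$. If $X$ is homogeneous, $\zeta_m(u^*T_X)$ is carried by the subschemes that $u$ sends into the locus where $n-1$ general vector fields are dependent.

\subsection{Reduction to regular families}\label{reduction}

Consider the stack of marked nodal curves equipped with an ample line bundle and a finite list of vector bundles, with the real structure twisted by $\tau$. It is smooth over the smooth stack of marked nodal curves. The stack $\M$ maps to it by means of $\omega(\sum z_i)\otimes u^*H^3$, with $H$ real and ample on $X$, and of the bundles under study. Let $\fB$ be an open substack of finite type containing the image.

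The usual Hilbert and Quot schemes present $\fB$ as the quotient of a smooth quasi-projective variety by a product $G$ of general linear groups. The approximations of \cite{EG} are then smooth quasi-projective varieties $B$, smooth over $\fB$, which therefore carry regular families. Since $G$-torsors over $\R$ are trivial, $H^*(\R B)$ agrees with $H^*(\R\fB)$ in any prescribed range of degrees. So the classes above are defined on $\R\fB$, and we pull them back to $\RM$. It suffices to prove our identities on such a variety $B$.

The maps ${\iota_m}_*$ and ${p_m}_*$ themselves make sense over $\RM$. Indeed, a manifold proper over $\R B$ embeds in some $\R B\times\R^N$, and its Thom class can be pulled back by any base change. If $g=0$ and $X$ is convex, this base change is transverse and one gets the ordinary Gysin maps.

\section{Results}

\subsection{Tails}\label{tails}

Let $\pi:C\to B$ be a regular family of genus zero. Each node cuts its fibre into two \emph{sides}. A \emph{system of tails} consists of an open and closed subset $\Theta\subset\Sigma$ and a locally constant choice of a side, the \emph{tail}, at each node of $\Theta$. Both are to be invariant under conjugation. We require that two tails in a fibre be disjoint or nested, and that a side contained in a tail be a tail. On $\Theta$, let $x$ be the cotangent line to the tail and $y$ the cotangent line to the other side.

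Let $S$ be a connected component of the $\R$-scheme $\Theta$. Its tails all have the same $\cH$-degree, so those in one fibre are disjoint. They sweep out a smooth divisor $C_S\subset C$, and $C_S\to S$ is a regular family with a section given by the node. Locally on $B$, the two sides of a node add up to the principal divisor $\{t_i=0\}$. Hence $\cO(C_S)$ has degree $-1$ on the tails of $S$, and degree $0$ on both sides of every node outside $S$.

For a line bundle $\cL$, let $f_S$ be its degree on the tails of $S$, and let $\Theta_f$ be the union of the $S$ with $f_S=f$. The bundle
\[\overline{\cL}=\cL\bigl(\textstyle\sum_Sf_SC_S\bigr)\]
has degree zero on every tail, hence on every component of a tail. For $f\in\Z$ put
\begin{equation}\label{triangle}
\Delta_f=\begin{cases}\{(i,j)\in\Z^2:\ i\geq0,\ j\geq1,\ i+j\leq f\}&\text{if }f\geq0,\\ \{(i,j)\in\Z^2:\ i<0,\ j\leq0,\ i+j>f\}&\text{if }f<0.\end{cases}
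\end{equation}

Given $\cL$ of relative degree $e$, we use either of the following two systems, and attach to it a class $P(\cL)$.

\paragraph{Rooted tails.} Suppose that $z_1$ is real. The tails are the sides not containing $z_1$, and
\[P(\cL)=\prod_{s=0}^e\bigl(1+w_1(z_1^*\cL)+s\psi_1\bigr).\]
For $e<0$ this means the inverse of the product over $e<s<0$.

\paragraph{Central tails.} This system needs no marked point. A side is a tail if $(\deg\cH,\deg\cL)$ is lexicographically smaller on it than on the other side. Two sides at distinct nodes that are neither disjoint nor nested cover the fibre and share a component. So they cannot both have at most half of the $\cH$-degree, and we do get a system of tails. Outside the tails, a fibre has either one component, or two components joined by a node at which both degrees are equally divided. Put $\overline\omega=\omega(-\sum_S C_S)$.
\begin{itemize}
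\item If $e=2j+1$, then $V_2=\pi_*(\overline\cL\,\overline\omega^{j})$ has rank two. We set $P(\cL)=w(V_2)^{j+1}$.
\item If $e=2j$, then $V_1=\pi_*(\overline\cL\,\overline\omega^{j})$ has rank one and $V_3=\pi_*\overline\omega^{-1}$ has rank three. We set $P(\cL)=w(V_1\otimes\Gamma_j)$. Here $\Gamma_j=\Sym^jV_3-\det V_3\otimes\Sym^{j-2}V_3$ for $j\geq0$, negative symmetric powers being zero, and $\Gamma_j=-\Gamma_{-1-j}^\vee$ for $j<0$.
\end{itemize}

\subsection{Statement of the results}

For a line bundle $\cL$ on $C$ we write $W(\cL)=w(\pi_!\cL)$. Recall that $L=u^*K_X^{-1}$.

\begin{theo}\label{main}
For all $X$, $d$, $g$, $k$ and $\tau$,
\begin{equation}\label{total}
w(\RM)=w(\TT)\,\br{\Sigma,\cO}\,\frac{W(\cO)^{n-1}\,W(L)}{W(\omega^{-1})}\,\sum_{m\geq0}{p_m}_*\frac{\zeta_m(u^*T_X)}{w(L^{[m]})}.
\end{equation}
If $g=0$, then $W(\cO)=1$, and for every line bundle $\cL$, with rooted or central tails,
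\begin{equation}\label{line}
W(\cL)=P(\cL)\prod_{f\in\Z}\prod_{(i,j)\in\Delta_f}\br{\Theta_f,\cL x^iy^{-j}}.
\end{equation}
\end{theo}

The product is finite. The $m$-th term of the sum starts in degree $m$.

Let $\sigma:X_\C\to X$ be the extension of scalars. We say that $X$ is \emph{split} if
\[[T_X]=\sum_a n_a[L_a]+\sum_b m_b[\sigma_*M_b]\quad\text{in }K^0(X),\]
with integers $n_a,m_b$ and line bundles $L_a$ on $X$ and $M_b$ on $X_\C$. Let $W_\C$ be the right side of \eqref{line}, formed on the complex moduli stack with Chern classes modulo two and then restricted to $\RM$.

\begin{coro}\label{split}
If $X$ is split and $g=0$, then
\[w(\RM)=\frac{w(\TT)\,\br{\Sigma,\cO}}{W(\omega^{-1})}\prod_aW(u^*L_a)^{n_a}\prod_bW_\C(u^*M_b)^{m_b}.\]
Toric varieties and complete flag varieties, with their standard real structures, are split. So are the smooth complete intersections of real hypersurfaces in them. Every uniruled surface is split, whatever its real structure; this includes every convex surface that contains a rational curve.
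\end{coro}

For example, take $X=\PP^n$, $\tau(1)=1$ and rooted tails. Put $H=u^*\cO(1)$ and $h=w_1(z_1^*H)$, and let $\Theta_f$ refer to the degree of $H$. Then
\[w(\RM)=\frac{w(\TT)\,\br{\Sigma,\cO}}{(1+\psi_1)^2\br{\Sigma,y^{-1}}}\Bigl(\prod_{s=0}^d(1+h+s\psi_1)\prod_{f=1}^d\prod_{(i,j)\in\Delta_f}\br{\Theta_f,Hx^iy^{-j}}\Bigr)^{n+1}.\]

For general $X$, the terms with $m\geq2$ in \eqref{total} cannot be replaced by the usual tautological classes.

\begin{prop}\label{sharp}
Let $X=G(2,5)$ with its standard real structure, $g=0$, and let $d$ be twice the class of a line. Consider the subring of $H^*(\RM)$ generated by the classes supported on the boundary, the image of $ev^*$, the Stiefel--Whitney classes of the tangent lines at the marked points, and the classes $\pi_*(w_1(\omega)^i\,u^*\alpha)$ with $\alpha\in H^*(\R X)$. For all $k$ and $\tau$, this subring does not contain $w_2(\RM)$.
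\end{prop}

We now return to arbitrary genus. Put $k_{g,d}=c_1(X)d+g-1$. Let $b_1,\dots,b_k$ be integers with $b_{\tau(i)}=b_i$ and $\sum b_i=k_{g,d}$; they exist as soon as one marked point is real. A side of a separating node, of genus $g'$ and class $d'$, carrying the points indexed by $I$, has \emph{excess}
\[a=\sum_{i\in I}b_i-k_{g',d'}.\]
The excesses of the two sides add up to $1$. So the condition $a\equiv2$ or $3$ modulo $4$ depends only on the node. Let $\Sigma_b$ be the set of separating nodes that satisfy it.

The bundle $\cN=L\otimes\omega(-\sum b_iz_i)$ has degree $g-1$. On $\fB$, where $L$ is the determinant of the universal bundle, the smooth curves with $H^0(\cN)\neq0$ form a divisor. Let $\vartheta_b\in H^1(\RM)$ be the pull-back of the class of its closure. Let $\lambda$ be the first Stiefel--Whitney class of the Hodge bundle. Both $\vartheta_b$ and $\lambda$ vanish when $g=0$.

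\begin{theo}\label{first}
For all $X$, $d$, $g$, $k$, $\tau$ and $b$ as above,
\begin{align*}
w_1(\RM)={}&\sum_{\tau(i)=i}\Bigl(b_i\,ev_i^*w_1(\R X)+\bigl(1+\tbinom{b_i+1}{2}\bigr)\psi_i\Bigr)+[\R\Sigma_b]^\vee\\
&+\pi_*u^*\bigl(w_2(\R X)+w_1(\R X)^2\bigr)+n\lambda+\vartheta_b.
\end{align*}
\end{theo}

On a surface $w_2+w_1^2=0$. Taking $k=k_{g,d}$ and $b=(1,\dots,1)$, we get for every real surface and every genus
\[w_1(\RM)=ev^*w_1(\R_\tau X^k)+[\R\Sigma_b]^\vee+\vartheta_b.\]
For $g=0$ and $X$ convex this is the theorem of \cite{P1}. For $X=\PP^3$, $g=0$, $k=2d$ and $\tau=id$, the choice $b=(1,2,\dots,2)$ gives the theorem of \cite{P2}.

\section{Proof}

Throughout, $\pi:C\to B$ is a regular family. We first compute the classes of certain sheaves supported on divisors of $B$. We then reduce the direct images of line bundles, and of bundles of higher rank, to such sheaves.

\subsection{Sheaves supported on a divisor}

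The next lemma is the standard computation of a degeneracy class on a projective bundle (compare \cite[Chapter~14]{F}).

\begin{lemm}\label{segre}
Let $\cF$ be the cokernel of an injective morphism $F_1\to F_0$ of locally free sheaves of the same rank $r$ on $B$. For finitely many $m\geq1$, let $g_m:Y_m\to B$ be proper, with $Y_m$ reduced of pure dimension $\dim B-m$. Let $R_m$ be a quotient bundle of rank $m$ of $g_m^*\cF$. Suppose that $\PP(\cF)$ is generically reduced and that $\coprod\PP(R_m)\to\PP(\cF)$ is birational. Then
\[c(\cF)^{-1}=1+\sum_m{g_m}_*\bigl(c(R_m)^{-1}\cap[Y_m]\bigr)\quad\text{in }CH^*(B)/2.\]
\end{lemm}

\begin{proof}
In $\PP(F_0)$, the scheme $\PP(\cF)$ is the zero scheme of a section of $F_1^\vee(1)$. By hypothesis it has the expected dimension $\dim B-1$. So the image of $\sum[\PP(R_m)]$ equals $\sum_jc_j(F_1)h^{r-j}$ modulo two, where $h=c_1(\cO(1))$. Multiply by $(1+h)^{-1}$ and push forward to $B$. For a bundle $R$ of rank $m$, the class $h^{m-1+i}$ on $\PP(R)$ pushes forward to the part of degree $i$ of $c(R)^{-1}$. The first expression therefore gives the sum in the statement, and the second gives $c(F_1)/c(F_0)-1$.
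\end{proof}

\begin{lemm}\label{bracket}
For $S\subset\Sigma$ open and closed and $\xi$ a line bundle on $S$, we have $w(-\iota_!\xi)=\br{S,\xi}$.
\end{lemm}

\begin{proof}
\'Etale locally, $\cF=\iota_*\xi$ is $\bigoplus_i\cO/(t_i)$. So it has rank zero and projective dimension at most one. The scheme $\PP(\cF)$ has equations $t_iv_i=0$, where the $v_i$ are homogeneous coordinates. It is reduced, with one component $\{t_i=0\ (i\in J),\ v_i=0\ (i\notin J)\}$ for each nonempty set $J$ of indices. These components are the branches of the $\PP(\xi^{(m)})$, so Lemma~\ref{segre} applies with $Y_m=S^{(m)}$.
\end{proof}

\subsection{Study of the case of line bundles}

Here the fibres have genus zero. Put $Q_f=\sum_{(i,j)\in\Delta_f}x^iy^{-j}$. The set $\Delta_f$ and the translate $\Delta_{f-1}+(0,1)$ differ only on the line $j=1$. This gives, for all $f\in\Z$,
\begin{equation}\label{rec}
Q_f-y^{-1}Q_{f-1}=y^{-1}[f]_x,\qquad\text{where }[f]_x=\frac{1-x^f}{1-x}\in\Z[x^{\pm1}].
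\end{equation}
We use two elementary facts. First, a line bundle of degree $-1$ on one component of a fibre and $0$ on the others has no cohomology. Second, in any genus, for a section $\nu$ avoiding the nodes, the filtration by order of vanishing gives
\begin{equation}\label{jets}
\pi_!\cL=\pi_!\cL(-f\nu)+\nu^*\cL\cdot[f]_{\nu^*\omega}.
\end{equation}

\subsubsection{Contribution of the tails}

\begin{prop}\label{Ktails}
For every system of tails and every line bundle $\cL$,
\[\pi_!\cL=\pi_!\overline\cL-\sum_f\iota_!\bigl(\cL Q_f|_{\Theta_f}\bigr)\quad\text{in }K^0(B).\]
\end{prop}

\begin{proof}
Write $Q(\cL)$ for the class on $\Theta$ equal to $Q_f$ on $\Theta_f$, and put $F(\cL)=\pi_!\cL+\iota_!(\cL\,Q(\cL))$. Since $Q(\overline\cL)=0$, it suffices to show that $F(\cL')=F(\cL)$ when $\cL'=\cL(C_S)$ for a component $S$ of $\Theta$. We argue by induction on the relative degree of $\cH$; if this degree is one there are no nodes.

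Put $f=f_S$, $\Theta'=\Theta\setminus S$ and $\Theta''=\Theta'\cap C_S$. The last intersection is transverse, and it is the locus of nodes of the family $q:C_S\to S$. On $\Theta'$ we have $Q(\cL')=Q(\cL)$; call this class $Q$. On $S$ we have $\cL'=\cL y^{-1}$ and $Q(\cL')=Q_{f-1}$.

The induction hypothesis applies to $q$, with the tails rooted at its section $\nu$. These are the tails of $\Theta''$. The bundle $\cL'|_{C_S}(-f\nu)$ has degree $-1$, so after twisting by the tails it has no cohomology. The induction hypothesis and \eqref{jets} therefore give
\[q_!(\cL'|_{C_S})=\cL y^{-1}[f]_x-q_!(\cL'Q|_{\Theta''}).\]
The exact sequence $0\to\cL\to\cL'\to\cL'|_{C_S}\to0$ now yields
\[\pi_!\cL'-\pi_!\cL=\iota_!\bigl(\cL y^{-1}[f]_x|_S\bigr)-\iota_!(\cL'Q|_{\Theta''}).\]
The same sequence stays exact on $\Theta'$, so
\[\iota_!(\cL'Q(\cL'))-\iota_!(\cL Q(\cL))=\iota_!\bigl(\cL(y^{-1}Q_{f-1}-Q_f)|_S\bigr)+\iota_!(\cL'Q|_{\Theta''}).\]
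By \eqref{rec} the two right sides add up to zero.
\end{proof}

\subsubsection{Contribution of the remaining components}

\begin{lemm}\label{core}
For rooted or central tails, $w(\pi_!\overline\cL)=P(\cL)$.
\end{lemm}

\begin{proof}
For rooted tails, $\overline\cL(-(e+1)z_1)$ has no cohomology and $z_1^*\overline\cL=z_1^*\cL$. The claim follows from \eqref{jets}.

Consider central tails. A line bundle of nonnegative degree on each component of a fibre is globally generated and has no $H^1$. If $e=2j+1$, there is one component outside the tails, and $\overline\cL\,\overline\omega^j$ has degree one on it. This bundle defines $\rho:C\to\overline C=\PP(V_2)$. If $e=2j$, then $\overline\cL\,\overline\omega^j=\pi^*V_1$, and $\overline\omega^{-1}$ defines a map $\rho$ onto a family of conics $\overline C\subset\PP(V_3)$.

In both cases $\rho$ contracts the tails and is an isomorphism elsewhere, so $R\rho_*\cO=\cO$. The bundles $\rho^*\omega_{\overline C/B}$ and $\overline\omega$ differ by a combination of the $C_S$. Both have degree zero on all tails, so they are isomorphic.

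In the odd case we get $\overline\cL=\rho^*\cO(2j+1)\otimes(\det V_2)^{-j}$. Let $\alpha,\beta$ be the Chern roots of $V_2$. For $j\geq-1$, the roots of $\pi_!\overline\cL$ are $(i-j)\alpha+(j+1-i)\beta$ with $0\leq i\leq2j+1$. Modulo two, each of $\alpha$ and $\beta$ occurs $j+1$ times. For $j<-1$, Serre duality shows in the same way that each occurs $-j-1$ times among the roots of $R^1\pi_*\overline\cL$.

In the even case $\omega_{\overline C/B}=\cO(-1)$. By adjunction, $\overline C$ is cut out by a section of $\cO(2)\otimes(\det V_3)^{-1}$. Hence $\pi_!\overline\omega^{-j}=\Gamma_j$ for $j\geq0$, and for $j<0$ by Serre duality.
\end{proof}

Proposition~\ref{Ktails} and Lemmas~\ref{bracket} and~\ref{core} prove \eqref{line}. These arguments take place in $K^0$ and in $CH^*/2$. They therefore apply equally over $\C$, to Chern classes modulo two.

\subsection{Study of the case of higher rank}

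The genus is now arbitrary.

\begin{prop}\label{secant}
Let $E$ be a bundle of rank $n$ and $A$ a line bundle on $C$. Put $\Lambda=\det E\otimes A^{1-n}$. Then
\[w(\pi_!E)=W(A)^{n-1}\,W(\Lambda)\sum_{m\geq0}{p_m}_*\frac{\zeta_m(E\otimes A^{-1})}{w(\Lambda^{[m]})}.\]
\end{prop}

We may assume $n\geq2$. We fix $r\geq3$ and prove the identity in degrees at most $r-2$.

\subsubsection{Reduction to a positive bundle}

Replace $A$ by $A\otimes\cH^{-N}$. We claim that the right side does not change in these degrees if $N$ is sufficiently divisible.

The element $\cH-1$ of $K^0(C)$ is nilpotent. So $\cH^N\equiv1$ modulo $2^rK^0(C)$ when $N$ is divisible by a high power of two. The operations $\pi_!$ and $(\cdot)^{[m]}$ are additive, and $w(2^rV)=w(V)^{2^r}$ equals $1$ in degrees less than $2^r$. This deals with all the factors except $\zeta_m$.

Let $\mathcal V_m$ be the stack of pairs formed by $D\in C^{[m]}$ and a bundle of rank $n$ on $D$. Choosing a basis of sections presents it as the quotient of a smooth variety by $GL_{mn}$. Hence $H^{2m}(\R\mathcal V_m)$ is a finite group. The cycle $\cZ_m$ is defined over $\mathcal V_m$, and $\zeta_m(E)$ is the pull-back of its class by the smooth morphism $C^{[m]}\to\mathcal V_m$ that $E$ defines. Tensoring with $\cH$ is an automorphism of $\mathcal V_m$, so one of its powers acts trivially on that finite group. The claim follows.

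By Serre vanishing we may therefore assume that $E'=E\otimes A^{-1}$ satisfies
\begin{equation}\label{ample}
H^1(C_b,E'\otimes I_D)=0\quad\text{for all $b\in B$ and all $D\subset C_b$ of length at most $r$.}
\end{equation}
Let $B'$ be the total space of $(\pi_*E')^{\oplus(n-1)}$. On $C'=C\times_BB'$ there is a tautological morphism $\phi:A^{\oplus(n-1)}\to E$. Let $Z$ be the scheme defined by its maximal minors. By \eqref{ample}, $\phi$ is locally the pull-back of the generic matrix by a smooth map. So $Z$ is Cohen--Macaulay of codimension two, and the Hilbert--Burch complex
\begin{equation}\label{HB}
0\to A^{\oplus(n-1)}\to E\to\Lambda\to\Lambda|_Z\to0
\end{equation}
is exact. Dualizing it gives
\[\cG:=\mathcal Ext^2(\Lambda|_Z,\omega)=\operatorname{coker}\bigl(\phi^\vee:E^\vee\otimes\omega\to(A^{-1}\otimes\omega)^{\oplus(n-1)}\bigr).\]

\subsubsection{A dimension count}

For $m\geq1$, let $\Phi_m$ be the set of triples $(b',D,[\eta])$ of the following kind. The point $b'$ is in $B'$, and $D$ is a subscheme of length $m$ of the fibre at $b'$. The element $\eta$ is a linear form on $H^0(D,(A^{-1}\otimes\omega)^{\oplus(n-1)})$, taken up to a scalar. It vanishes on the image of $\phi^\vee$, and its annihilator in $\cO_D$ is zero. Let $\Phi_m^\circ$ be the subset where the fibre is smooth, $D$ is reduced, and $\phi$ has rank exactly $n-2$ at each point of $D$.

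\begin{lemm}\label{count}
For $m\leq r$, the variety $\Phi_m$ has pure dimension $\dim B'-1$, and $\Phi_m^\circ$ is dense in it. Its image in $B'$ has codimension at least $m$.
\end{lemm}

\begin{proof}
Fix $D$ and $\eta$, and trivialize the bundles on $D$. Then $\eta=(\eta_1,\dots,\eta_{n-1})$ with $\eta_i$ in the dual vector space $\cO_D^*$. The $\eta_i$ generate $\cO_D^*$ as a module, because the orthogonal of the submodule they generate is the annihilator of $\eta$. The condition on $\phi$ reads $\sum_i\phi_{ji}\eta_i=0$ for $j=1,\dots,n$. These are $mn$ independent linear equations on $\phi|_D$, hence on $b'$ by \eqref{ample}.

So $\Phi_m$ is a vector bundle over an open subset of a projective bundle over $C^{[m]}$. Its dimension is
\[\dim B'+m+\bigl(m(n-1)-1\bigr)-mn=\dim B'-1.\]
When $D$ is reduced, the equations only prescribe a line in the kernel of $\phi$ at each point of $D$. This gives the density of $\Phi_m^\circ$. Finally, the group $\cO_D^\times/\C^\times$ of dimension $m-1$ acts freely on the possible $[\eta]$. So the nonempty fibres of $\Phi_m\to B'$ have dimension at least $m-1$.
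\end{proof}

Let $U\subset B'$ be the complement of the closure of the images of $\Phi_{r-1}$ and $\Phi_r$. It is defined over $\R$, and $CH^i(U)=CH^i(B)$ for $i\leq r-2$.

No $\Phi_m$ with $m>r$ has a point over $U$ either. To see this, take a point $p$ of $D$. Multiply $\eta$ by a function $\gamma$ equal to $1$ near the other points of $D$, and equal near $p$ to a local coordinate, or to the sum of the two coordinates if $p$ is a node. The annihilator of $\gamma\eta$ defines a subscheme of length $m-\dim\cO_D/(\gamma)$, which is $m-1$ or $m-2$. Repeating this leads to a point of $\Phi_{r-1}$ or $\Phi_r$ over the same $b'$.

It follows that $Z$ is finite over $U$, since $r$ distinct points of $Z_{b'}=\operatorname{supp}\cG_{b'}$ would give a point of $\Phi_r$. From now on we work over $U$. The sheaf $\cF=\pi_*(\Lambda|_Z)$ is Cohen--Macaulay of codimension one. It is therefore the cokernel of an injective morphism of locally free sheaves of the same rank. By Grothendieck duality, the cokernel of the transpose is $\mathcal Ext^1(\cF,\cO_U)=\pi_*\cG$. So the fibres of $\cF$ and $\pi_*\cG$ have the same dimension at each point.

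\begin{lemm}\label{generic}
The scheme $\PP(\cF)$ has pure dimension $\dim U-1$ and is generically reduced. A general point of any of its components lies over a point $b'$ at which the curve is smooth and $Z_{b'}$ is reduced, of length at most $r-2$.
\end{lemm}

\begin{proof}
A nonzero linear form on $H^0(\cG_{b'})$, together with the subscheme defined by its annihilator, is a point of some $\Phi_m$ with $m\leq r-2$. By Lemma~\ref{count}, $\PP(\pi_*\cG)$ has dimension at most $\dim U-1$. The points that do not come from a $\Phi_m^\circ$ form a set of dimension at most $\dim U-2$.

Let $U_j$ be the locus where the fibres of the two sheaves have dimension $j\geq1$. The bound above gives $\operatorname{codim}U_j\geq j$. On the other hand, every component of the zero scheme $\PP(\cF)$ has dimension at least $\dim U-1$. So these components have dimension exactly $\dim U-1$, and they correspond to the components of the $U_j$ of codimension exactly $j$.

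Let $b'$ be general in such a component of $U_j$. A general form $\eta$ on $H^0(\cG_{b'})$ then comes from some $\Phi_m^\circ$. Being general, $\eta$ is nonzero on each nonzero stalk of $\cG_{b'}$. It is also nonzero on the product of that stalk by the maximal ideal, unless this product vanishes. Since $D$ is reduced, we deduce that $\cG_{b'}$ is an $\cO_D$-module with support $D$. The rank condition gives $\cG_{b'}\cong\cO_D$. As $Z_{b'}$ is defined by the Fitting ideal of $\cG_{b'}$, we get $Z_{b'}=D$.

Near $b'$ the map $Z\to U$ is therefore unramified, and $Z$ is smooth by the rank condition. The normal line of the branch through $p\in D$ is a quotient of the normal space of $Z$ in $C'$ at $p$. By \eqref{ample}, the values of $\phi$ at the points of $D$ can be varied independently, so the branches are transverse. Thus $\cF$ has the local form $\bigoplus\cO/(t_i)$ of Lemma~\ref{bracket}, and $\PP(\cF)$ is reduced over a neighbourhood of $b'$.
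\end{proof}

\subsubsection{Proof of Proposition~\ref{secant}}

For $1\leq m\leq r-2$, let $Y_m\subset C^{[m]}\times_BU$ be the preimage of $\cZ_m$ under restriction of sections to $D$. This restriction is a smooth map by \eqref{ample}. So $Y_m$ is reduced, has pure dimension $\dim U-m$, and its class is the pull-back of that of $\cZ_m$.

The inclusion $D\subset Z$ is a closed condition, and it holds on a dense subset of the reduced scheme $Y_m$. So it holds on all of $Y_m$, and $\Lambda^{[m]}|_{Y_m}$ is a quotient of the pull-back of $\cF$. We obtain a morphism
\[\coprod_m\PP(\Lambda^{[m]}|_{Y_m})\to\PP(\cF)\]
between schemes of pure dimension $\dim U-1$. It is injective on the dense open set where $D$ is reduced and the linear form is nonzero at each point of $D$, because there the form determines $D$. It reaches every component by Lemma~\ref{generic}. Hence it is birational, and Lemma~\ref{segre} computes $c(\cF)^{-1}$.

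By \eqref{HB} we have $\pi_!E=(n-1)\pi_!A+\pi_!\Lambda-[\cF]$ on $U$. This gives the analogue of the proposition in $CH^*(U)/2$, hence in $CH^i(B)/2$ for $i\leq r-2$. The Borel--Haefliger map finishes the proof.\qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{main}]
There is an exact sequence $0\to\Omega_\pi\to\omega\to\omega|_\Sigma\to0$, and the square of the residue trivializes $\omega^2|_\Sigma$. Grothendieck duality thus gives $\pi_!((\omega|_\Sigma)^\vee)=-(\iota_!\cO)^\vee$, where the first dual is the derived dual on $C$. The marked points avoid $\Sigma$, so \eqref{tangent} becomes
\begin{equation}\label{Ktangent}
T=\pi_!(u^*T_X)-\pi_!\omega^{-1}+\TT-(\iota_!\cO)^\vee.
\end{equation}
A virtual bundle and its dual have the same class $w$. So Lemma~\ref{bracket} and Proposition~\ref{secant}, with $A=\cO$, give \eqref{total}. In genus zero $\pi_!\cO=\cO$, and \eqref{line} was proved above.
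\end{proof}

\begin{proof}[Proof of Corollary~\ref{split}]
The map $\pi_!u^*$ is additive and commutes with $\sigma_*$. For a complex bundle $V$, the real part of $\sigma_*V$ is the restriction of $V$ to the real points, viewed as a real bundle. Its class $w$ is $c(V)$ modulo two. The formula now follows from \eqref{Ktangent} and from \eqref{line} over $\R$ and over $\C$.

The Euler sequence shows that toric varieties are split. The tangent bundle of a complete flag variety is filtered by line bundles. The normal bundle sequence handles complete intersections.

Let $X$ be a uniruled surface. Then $X_\C$ is obtained by blowing up points on $\PP^2$ or on a $\PP^1$-bundle over a curve. So line bundles generate the group $K^0(X_\C)$. The class
\[[T_X]-[K_X^{-1}]-1+(1-[K_X])^2\]
has rank zero and trivial determinant. It is therefore the class of the zero-cycle $c_1(X)^2-c_2(X)$ \cite[Example~15.3.6]{F}. This cycle has an even number of points on each component of $\R X$, because $w_1^2=w_2$ on a closed surface. By a theorem of Colliot-Th\'el\`ene and Ischebeck \cite{CTI}, a zero-cycle with this property on a smooth projective real variety lies in $\sigma_*CH_0(X_\C)$. Hence $X$ is split.

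Finally, a rational curve on a convex variety is free, since a negative summand of $u^*T_X$ would give a nonzero $H^1$ on a double cover. So a convex surface with a rational curve is uniruled.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\mathcal R$ be the variety of complex $3\times2$ matrices of rank one. In the affine chart of $X$ formed by the $3\times2$ matrices, consider the real maps
\[z\longmapsto F+\frac{R}{z-p}+\frac{\overline R}{z-\overline p},\qquad F\text{ real},\quad\operatorname{Im}p>0,\quad R\in\mathcal R.\]
Their Pl\"ucker coordinates have at most simple poles, at $p$ and $\overline p$, so these maps have degree two. By uniqueness of partial fractions, this family is an injective immersion into the manifold of real maps $\PP^1\to X$ of degree two. Both have dimension $16$, so it is an open embedding.

The variety $\mathcal R$ is a principal $\C^\times$-bundle over $\PP^1\times\PP^2$ with Chern class $-(h_1+h_2)$, where $h_1,h_2$ are the hyperplane classes. Its own first Chern class is $2h_1+3h_2$. A sphere on which $(h_1,h_2)=(-1,1)$ therefore lifts to a map $S^2\to\mathcal R$ on which $c_1=1$. Take $F=0$ and $p=i$, and fix marked points in $\C\setminus\{\pm i\}$ compatible with $\tau$. We get a map $S^2\to\RM$ with constant marked source. By \eqref{tangent}, $w_2(\RM)$ is nonzero on this sphere.

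The sphere misses the boundary, and the tangent lines at the marked points are constant on it. The images of the marked points and of $\R P^1$ stay in the affine chart, whose complex and real parts are contractible. So all the listed generators of positive degree vanish on the sphere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
We work on a variety $B$ as in Section~\ref{reduction}. Let $E$ be the bundle that pulls back to $u^*T_X$, so that $L=\det E$. Write $\lambda(\cL)=w_1(\pi_!\cL)$; then $\lambda(\cO)=\lambda$. The part of degree one of \eqref{total} is
\begin{equation}\label{degone}
w_1(T)=\sum_{\tau(i)=i}\psi_i+[\R\Sigma]^\vee+\lambda(\omega^{-1})+(n-1)\lambda+\lambda(L)+\pi_*w_2(E).
\end{equation}
Proposition~\ref{secant} for $\cL\oplus\cL^{-1}$ gives $\lambda(\cL)+\lambda(\cL^{-1})=\pi_*(w_1(\cL)^2)$. With Serre duality this becomes
\begin{equation}\label{shift}
\lambda(\cL)=\lambda(\cL\otimes\omega)+\pi_*\bigl(w_1(\cL)^2\bigr).
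\end{equation}

Over a generic loop in $\R B$, the real curves form a closed surface whose first Stiefel--Whitney class is $w_1(\omega)$. Its projection to the loop is a Morse map, with the real nodes as critical points. Since $w_1^2$ is the Euler characteristic modulo two, $\pi_*(w_1(\omega)^2)=[\R\Sigma]^\vee$. Applying \eqref{shift} to $\omega^{-1}$ and to $L$ turns \eqref{degone} into
\[w_1(T)=\sum_{\tau(i)=i}\psi_i+n\lambda+\pi_*\bigl(w_2(E)+w_1(E)^2\bigr)+\lambda(L\otimes\omega).\]
Conjugate pairs of marked points contribute complex bundles to \eqref{jets}, and these are orientable. Hence
\[\lambda(L\otimes\omega)=\lambda(\cN)+\sum_{\tau(i)=i}\Bigl(b_i\,w_1(z_i^*L)+\tbinom{b_i+1}{2}\psi_i\Bigr).\]

It remains to show that $\lambda(\cN)=\vartheta_b+[\R\Sigma_b]^\vee$. This is the familiar computation of the order of the theta function along the boundary (compare \cite{Mu,KP}), which we recall. Every deformation of $\det E$ lifts to $E$. So $\cN$ is general of its multidegree, both at a general point of $B$ and at a general point of each boundary divisor. In particular $\pi_*\cN=0$, and $\lambda(\cN)$ is the class of the divisor of the torsion sheaf $R^1\pi_*\cN$. Over smooth curves this is the reduced theta divisor. It has no component along the irreducible nodal curves, on which a general bundle of degree $g-1$ has no sections.

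Let $\mu(a)$ be its multiplicity along a divisor of curves $C_1\cup C_2$, where $C_1$ has excess $a$. We have $\chi(\cN|_{C_1})=1-a$. If $a=0$, then $\cN|_{C_2}$ and the twist of $\cN|_{C_1}$ by minus the node are general of Euler characteristic zero. So $\mu(0)=0$. Twisting $\cN$ by $\cO(C_1)$ raises $a$ by one. In the sequence
\[0\to\cN\to\cN(C_1)\to\cN(C_1)|_{C_1}\to0\]
the last term has Euler characteristic $-a$, so $\mu(a+1)-\mu(a)=a$. Therefore $\mu(a)=a(a-1)/2$, which is odd exactly when $a\equiv2$ or $3$ modulo $4$.
\end{proof}

\end{document}
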